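\documentclass[a4paper,aps,prl,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage[colorlinks]{hyperref}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ath}{\operatorname{artanh}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\def\dd{{\rm d}}
\def\gev{\,{\rm GeV}}
\def\calc{\mathcal{C}}
\def\cali{\mathcal{I}}
\def\call{\mathcal{L}}
\def\calm{\mathcal{M}}
\def\calo{\mathcal{O}}

\begin{document}

\title{Optimal $CP$ Measurement of the Top-Quark Yukawa Interaction\\
at an $e^{-}e^{+}$ Collider without Top Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A $CP$-violating phase in the Yukawa interaction of the top quark can be measured in $e^{-}e^{+}\to ht\bar t$ from the momenta of the Higgs boson and the decay leptons alone. In this paper we solve the optimization problem for this measurement in closed form, at Born level and to leading order in the energy above threshold. We obtain the observables that are optimal among all functions of these momenta, in all reference frames. For every longitudinal beam polarization they keep the fraction $(2m_t+m_h)/(2m_t+2m_h)=79\%$ of the information that the same leptons would give if both top momenta were known. We also find the maximum of the information over all top decays and all beam spin states, including transverse ones. With the same beams, the new observables need half the luminosity of the best combination of the lepton asymmetries proposed earlier. With beam polarizations $(-80\%,+60\%)$ the gain over the unpolarized asymmetries is a factor of $22$. Electrons and muons alone then surpass every fully reconstructed analysis with unpolarized beams and untagged light jets.
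\end{abstract}

\maketitle

The scalar particle $h(125)$ discovered at the LHC~\cite{ATLAS12,CMS12} agrees so far with the Higgs boson of the Standard Model (SM), but its $CP$ nature is only partly known. In models with an extended scalar sector it can be a mixture of a $CP$-even state $H$ and a $CP$-odd state $A$,
\begin{equation}
h=H\cos\xi+A\sin\xi\,.
\end{equation}
Such a mixing would be a new source of $CP$ violation. The top quark is a natural place to look for it, since both components can couple to it at tree level and with large strength.

At the LHC, $ht\bar t$ and $ht$ production now exclude a top Yukawa phase above $38^{\circ}$ at $95\%$ confidence level~\cite{ATLAS26}, and optimized $CP$-odd observables have been designed~\cite{Bortolato}. Electric dipole moments give stronger limits, which depend on assumptions about other couplings~\cite{Brod}.

At an $e^{-}e^{+}$ collider the phase is probed by $e^{-}e^{+}\to ht\bar t$. The up-down asymmetry~\cite{BarShalom}, optimal weights for the momenta of the top quarks~\cite{Gunion}, and the total rate and top polarization~\cite{Dev,Godbole} have been studied. For S-wave top pairs, Hagiwara, Ma and Yokoya found that $CP$ violation shifts the azimuthal angles of the decay leptons~\cite{HMY}. The most complete analysis is that of Hagiwara, Yokoya and Zheng~\cite{HYZ}, who derived the full production and decay distributions and evaluated their sensitivity numerically. It requires the momenta of both top quarks, which are hard to obtain in events with four $b$ jets.

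Ma~\cite{Ma} avoided this reconstruction by using 15 angular asymmetries of the leptons, six of them $CP$-odd. Two of the six vanish in the rest frame $R_{\psi}$ of the top pair and become sensitive to $\xi$ in the rest frame $R_{h}$ of the Higgs boson, which suggested optimizing over reference frames. This leaves open what the best reconstruction-free observable is, how much it loses against a full reconstruction, and how far any measurement can go.

In this paper we answer these three questions near threshold, the region of Refs.~\cite{HMY,Ma}. The answers are Eqs.~(\ref{eq:opt})--(\ref{eq:K}), \eq{eq:fraction} and \eq{eq:max}, respectively. We use the method of optimal observables~\cite{Atwood,Davier,Diehl}. The threshold amplitude is a limit of that in Ref.~\cite{HYZ}, and its S-wave part is the effect found in Ref.~\cite{HMY}. To our knowledge the solution of the optimization problem is new.

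As in Ref.~\cite{Ma}, the interaction is
\begin{equation}
\call_{\rm int.}=-\frac{m_t}{v}\,h\,\overline{\psi}_{t}\,(\cos\xi+i\gamma^{5}\sin\xi)\,\psi_{t}\,.
\end{equation}
We neglect the electron mass, and treat the top quarks in the narrow-width approximation with SM decays. The amplitude is $\calm_{H}+\sin\xi\,\calm_{A}$, where $\calm_H$ contains all $CP$-even couplings. The annihilating $e^{-}e^{+}$ states are $CP$ eigenstates, so $CP$ maps the distribution at $\xi$ to that at $-\xi$. Its even and odd parts are therefore
\begin{equation}
\begin{aligned}
\dd\sigma_{\rm e}&=\textstyle\sum\big(|\calm_H|^{2}+\sin^{2}\xi\,|\calm_A|^{2}\big)\,,\\
\dd\sigma_{\rm o}&=2\sin\xi\,\textstyle\sum\re\,\calm_H^{*}\calm_A\,,
\end{aligned}
\end{equation}
where the sum includes the phase-space measure and runs over everything that is not observed. For an integrated luminosity $\call$, the significance $S$ of a $CP$-odd observable $\calo$ obeys
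\begin{equation}\label{eq:ceiling}
S^{2}=\call\,\frac{(\int\calo\,\dd\sigma_{\rm o})^{2}}{\int\calo^{2}\dd\sigma_{\rm e}}
\le\call\!\int\frac{(\dd\sigma_{\rm o})^{2}}{\dd\sigma_{\rm e}}
\le4\call\,\sigma_{A}\sin^{2}\xi\,,
\end{equation}
where $\sigma_A$ is the cross section for a pure pseudoscalar. Both steps are Cauchy--Schwarz inequalities, and the first is an equality for $\calo\propto\dd\sigma_{\rm o}/\dd\sigma_{\rm e}$. The last expression is the quantum limit~\cite{Braunstein}, whose saturation at colliders was discussed in Ref.~\cite{Ai}. Our figure of merit is $\cali=\lim_{\xi\to0}S^{2}/\sin^{2}\xi$. For the optimal observable it is the Fisher information, and the statistical error is $\delta\xi=\cali^{-1/2}$. A change of reference frame is only a change of variables in the middle expression. Hence the optimal observable of a given set of momenta is optimal in all frames at once.

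We now expand in $E=\sqrt s-2m_t-m_h$. In the center-of-mass frame, let $\hat{\bm z}$ be the electron direction, $\bm k$ the Higgs momentum, and $\bm p_{1,2}=-\bm k/2\pm\bm p$ the top and anti-top momenta. We omit the diagram with the $hZZ$ vertex, which at threshold rescales the scalar amplitudes by about $1\%$. With $D_i=m_h^{2}+2p_i\cdot k$ and the $\gamma/Z$ vertex $\Gamma^{j}$, the Dirac equation reduces the two remaining diagrams to the currents
\begin{equation}
\begin{aligned}
J_H^{j}&=\bar u\Big[\frac{(2m_t+\slashed k)\Gamma^{j}}{D_1}+\frac{\Gamma^{j}(2m_t-\slashed k)}{D_2}\Big]v\,,\\
J_A^{j}&=i\,\bar u\Big[\frac{\gamma^{5}\slashed k\,\Gamma^{j}}{D_1}+\frac{\Gamma^{j}\gamma^{5}\slashed k}{D_2}\Big]v\,,
\end{aligned}
\end{equation}
which multiply $\cos\xi$ and $\sin\xi$. Here $D_i=D+O(E)$, with $D=m_h(2m_t+m_h)$. The axial part of $\Gamma^{j}$ is $O(E^{1/2})$ in $J_H$. In $J_A$ it gives $2ik^{j}\bar uv/D$ up to $O(E)$, and this is itself $O(E)$. It is thus subleading in both currents, and we may set $\Gamma^{j}=\gamma^{j}$.

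In the Dirac representation, with $\bm\alpha=\gamma^{0}\bm\gamma=\gamma^{5}\bm\Sigma$, we have
\begin{equation}
\begin{aligned}
\gamma^{5}[\slashed k,\bm\gamma]&\simeq2m_h\bm\Sigma+2i\,\bm\alpha\times\bm k\,,\\
\bar u\,\bm\gamma\,v&\simeq\bar u\,\bm\alpha\,v\simeq2m_t\,\chi^{\dagger}\bm\sigma\chi'\,,\\
\bar u\,\bm\Sigma\,v&\simeq\chi^{\dagger}(-2\bm p+i\,\bm\sigma\times\bm k)\chi'\,,
\end{aligned}
\end{equation}
where $\chi$ and $\chi'$ are two-component spinors. Inserting these into $\bm J_H\simeq\bar u(4m_t\bm\gamma+2m_h\bm\alpha)v/D$ and $\bm J_A\simeq i\bar u\gamma^{5}[\slashed k,\bm\gamma]v/D$, and contracting with the polarization vector $\bm\epsilon$ of the beams, gives
\begin{equation}\label{eq:amp}
\calm\propto\chi^{\dagger}\Big\{\cos\xi\;\bm\sigma\cdot\bm\epsilon+\sin\xi\,\big[\bm\sigma\cdot(\bm a\times\bm\epsilon)-i\,\bm b\cdot\bm\epsilon\big]\Big\}\chi'\,,
\end{equation}
with
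\begin{equation}
\bm a=-\frac{\bm k}{2m_t}\,,\qquad\bm b=\frac{r\,\bm p}{m_t}\,,\qquad r=\frac{m_h}{2m_t+m_h}\,.
\end{equation}

The square bracket in \eq{eq:amp} equals
\begin{equation*}
-\tfrac i2\,(\bm a+\bm b)\cdot\bm\sigma\;\bm\sigma\cdot\bm\epsilon+\tfrac i2\,\bm\sigma\cdot\bm\epsilon\;(\bm a-\bm b)\cdot\bm\sigma\,.
\end{equation*}
So the $CP$-odd coupling \emph{rotates the top and anti-top spins} by the vectors $(\bm a\pm\bm b)\tan\xi$. In terms of the spin operators $\bm S_{1,2}$, the two spin states are related by
\begin{equation}\label{eq:rot}
|\psi_A\rangle=-i\,(\bm a\cdot\bm J+\bm b\cdot\bm\Delta)\,|\psi_H\rangle\,,
\end{equation}
where $\bm J=\bm S_1+\bm S_2$ and $\bm\Delta=\bm S_1-\bm S_2$. The common rotation is fixed by the Higgs momentum. Only the relative rotation needs the top momenta, and it is suppressed by $r=0.265$. We use $m_t=173\gev$ and $m_h=125\gev$ throughout.

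In the non-relativistic phase space, $(\bm k/\sqrt{4rm_t},\,\bm p/\sqrt{m_t})$ is uniform on a five-sphere of radius $\sqrt E$. Therefore $\av{a_ib_j}=0$ and
\begin{equation}\label{eq:T}
\av{a_ia_j}=\frac T2\,\delta_{ij}\,,\quad\av{b_ib_j}=\frac{rT}2\,\delta_{ij}\,,\quad T=\frac{rE}{3m_t}\,.
\end{equation}
On a triplet state $\bm J^{2}=2$ and $\bm\Delta^{2}=1$, so that $\sigma_A/\sigma_{\rm SM}=T(1+r/2)$. This is $0.0168$ at $\sqrt s=500\gev$ and $0.0458$ at $550\gev$, close to the full Born values $0.016$ and $0.047$~\cite{HYZ}.

All results below are for the limit $E\to0$ of the information per event divided by $T$. The limit can be taken under the integral in \eq{eq:ceiling}. Indeed, the integrand is bounded point by point by four times the pseudoscalar rate, which converges after the same rescaling.

For longitudinal beam polarizations $P_{e}$ and $P_{\bar e}$, the state $|\psi_H\rangle$ is $|{\uparrow\uparrow}\rangle$ or $|{\downarrow\downarrow}\rangle$ along $\hat{\bm z}$, with the incoherent weights
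\begin{equation}
\rho_{\pm}=(1\pm P_e)(1\mp P_{\bar e})\,\frac{v_{\pm}^{2}}{v_{+}^{2}+v_{-}^{2}}\,.
\end{equation}
The effective vector couplings are
\begin{equation*}
v_{\pm}=-\frac23+\frac{g_{\pm}\,(\frac14-\frac23s_W^{2})}{s_W^{2}c_W^{2}}\,\frac{s}{s-m_Z^{2}}\,,
\end{equation*}
with $g_{+}=s_W^{2}$ and $g_{-}=s_W^{2}-\frac12$. For $s_W^{2}=0.231$ and $\sqrt s=500\gev$, $v_{+}=-0.538$ and $v_{-}=-0.817$. The rate relative to unpolarized beams is $\rho=\rho_{+}+\rho_{-}$, and the top polarization is $P=(\rho_{+}-\rho_{-})/\rho$.

Let $\bm n_1$ be the direction of the $\ell^{+}$, let $\bm n_2$ be minus the direction of the $\ell^{-}$, and put $c_i=\bm n_i\cdot\hat{\bm z}$. At threshold the top rest frames coincide with the center-of-mass frame. Each decay matrix is then $1+\bm n_i\cdot\bm\sigma$ times a spin-independent factor~\cite{Jezabek}, so the lepton energies and the other decay products add no spin information. By \eq{eq:rot}, the dilepton distribution is proportional to $f+g\tan\xi$, with
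\begin{equation}\label{eq:fg}
\begin{aligned}
f&=1+P(c_1+c_2)+c_1c_2\,,\\
g&=(\bm d_1\cdot\bm n_1)(P+c_2)+(\bm d_2\cdot\bm n_2)(P+c_1)\,,
\end{aligned}
\end{equation}
and $\bm d_{1,2}=(\bm a\pm\bm b)\times\hat{\bm z}$. If the top quarks are not reconstructed, $\bm p$ is averaged out, and both $\bm d_i$ are replaced by
\begin{equation}
\bm d=\frac{\hat{\bm z}\times\bm k}{2m_t}\,,\qquad\av{\bm d^{2}}=T\,.
\end{equation}
Averaging also over one $\bm n_i$ gives the single-lepton distribution $1+Pc+P\,\bm d\cdot\bm n\tan\xi$.

The optimal reconstruction-free observables for events with one and two leptons are therefore
\begin{equation}\label{eq:opt}
\begin{aligned}
\calo_{\ell}&=\frac{P\,\bm d\cdot\bm n}{1+Pc}\,,\\
\calo_{\ell\ell}&=\frac{(\bm d\cdot\bm n_1)(P+c_2)+(\bm d\cdot\bm n_2)(P+c_1)}{1+P(c_1+c_2)+c_1c_2}\,.
\end{aligned}
\end{equation}
Under $CP$, $\bm k\to-\bm k$ and $\bm n_1\leftrightarrow\bm n_2$. Summed over both lepton charges, these observables are thus $CP$-odd at any energy, even if the value used for $P$ is wrong. Their information per event is $T\,G(P)$ and $2T\,K(P)$, respectively, where
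\begin{align}
G&=\frac12\Big[1-(1-P^{2})\frac{\eta}{P}\Big]\,,\qquad\eta=\ath P\,,\label{eq:G}\\
K&=\frac12-\frac{1-P^{2}}{4}\Big[(1-P^{2})\Big(\frac{\pi^{2}}{4}+\eta^{2}\Big)+2P\eta-1\Big]\,.\label{eq:K}
\end{align}

To derive them, note that $\bm d$ is transverse, so the azimuthal average of $(\bm d\cdot\bm n)^{2}$ is $\bm d^{2}(1-c^{2})/2$. For one lepton this gives
\begin{equation}\label{eq:Gint}
G(P)=\frac{P^{2}}{4}\int_{-1}^{1}\!\dd c\,\frac{1-c^{2}}{1+Pc}=\sum_{n\ge1}\frac{P^{2n}}{4n^{2}-1}\,,
\end{equation}
which is \eq{eq:G}. For two leptons, the cross term in $g^{2}/f$ vanishes on averaging over the azimuths. At fixed $c_2$ we have $f=(1+Pc_2)(1+uc_1)$, with $u=(P+c_2)/(1+Pc_2)$. Hence
\begin{equation}\label{eq:two}
\av{g^{2}/f}=(\bm d_1^{2}+\bm d_2^{2})\,K\,,\quad K=\av{(1+Pc_2)\,G(u)}\,.
\end{equation}
Since $\ath u=\ath c_2+\eta$,
\begin{equation*}
K=\frac12-\frac{1-P^{2}}{4}\int_{-1}^{1}\!\dd c\,(1-c^{2})\,\frac{\ath c+\eta}{c+P}\,.
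\end{equation*}
Write $1-c^{2}=(1-P^{2})-(c+P)(c-P)$. The second term contributes $2P\eta-1$ to the integral. In the first term, the substitution $c=\tanh(t-\eta)$ gives $1-P^{2}$ times
\begin{equation*}
\int_{-\infty}^{\infty}\!\dd t\;t\,\big[\coth t-\tanh(t-\eta)\big]=\frac{\pi^{2}}{4}+\eta^{2}\,.
\end{equation*}
The last equality holds because the integral is $\int2t\,\dd t/\sinh2t=\pi^{2}/4$ at $\eta=0$, and its derivative is $2\eta$. This proves \eq{eq:K}.

The functions rise from $G=0$ and $K=3/4-\pi^{2}/16$ at $P=0$ to $G=K=1/2$ at $|P|=1$. With fully polarized beams every lepton is therefore equally useful, however the other top quark decays. For $N$ events and a leptonic branching ratio $B$, the total information is
\begin{equation}\label{eq:Iopt}
\cali_{\rm opt}=2NBT\,\big[(1-B)\,G(P)+B\,K(P)\big]\,.
\end{equation}

We can now say exactly what top reconstruction is worth. Equations~(\ref{eq:Gint}) and (\ref{eq:two}) also hold when $\bm p$ is known, with $\bm d_i$ in place of $\bm d$. By \eq{eq:T}, $\av{\bm d_i^{2}}=T(1+r)$. Thus, for every $P$, and for single-lepton and dilepton events separately,
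\begin{equation}\label{eq:fraction}
\frac{\cali_{\rm opt}}{\cali_{\text{top momenta known}}}=\frac1{1+r}=\frac{2m_t+m_h}{2m_t+2m_h}=0.79\,.
\end{equation}
Even a perfect reconstruction of both top momenta reduces the error obtained from the leptons by only $11\%$.

Next we maximize over all decay modes and all beam spin states. Transverse polarization is a serious candidate. The rotation about the beam axis changes $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$ only by phases, so it is absent from \eq{eq:fg}, but it is visible in a coherent superposition.

Two reductions simplify the problem. First, a decay with matrix $1+\kappa\,\bm n\cdot\bm\sigma$, $0\le\kappa\le1$, is obtained from an ideal one by reversing $\bm n$ with probability $(1-\kappa)/2$. This cannot add information, so we may take $\kappa=1$ and all momenta known. Second, $(\sum g)^{2}/\sum f\le\sum g^{2}/f$, so we may take each beam in a pure spin state. Then
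\begin{equation}
|\psi_H\rangle=\alpha|{\uparrow\uparrow}\rangle+\beta|{\downarrow\downarrow}\rangle\,,\qquad(|\alpha|+|\beta|)^{2}\le\sigma_{L}\,,
\end{equation}
where $n_0=|\alpha|^{2}+|\beta|^{2}$ is the cross section and $\sigma_L$ is its value for $e^{-}_Le^{+}_R$. The inequality follows from Cauchy--Schwarz and $|v_{+}|<|v_{-}|$, because $\alpha$ and $\beta$ are each proportional to a product of an electron and a positron spin amplitude.

Let $\calm_{H,A}=2\langle\bm n_1\bm n_2|\psi_{H,A}\rangle$, and let $U,V,X,Y$ be the same projections of $|{\uparrow\uparrow}\rangle,|{\downarrow\downarrow}\rangle,|{\downarrow\uparrow}\rangle,|{\uparrow\downarrow}\rangle$. They satisfy $XY=UV$ and $|UV|\le1$. The identity $2(\re z)^{2}=|z|^{2}+\re z^{2}$ turns the information into
\begin{equation}\label{eq:split}
\frac{\cali}{\call}=2\av{|\calm_A|^{2}}+2\re\Big\langle\calm_A^{2}\,\frac{\calm_H^{*}}{\calm_H}\Big\rangle\,.
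\end{equation}
The first term is $(2+r)Tn_0$. In the second we average over $\bm a$ and $\bm b$ with \eq{eq:T}. The projections of $J_z\psi_H$, $J_{-}\psi_H$ and $J_{+}\psi_H$ are $\alpha U-\beta V$, $\alpha(X+Y)$ and $\beta(X+Y)$. Those of $\Delta_z\psi_H$, $\Delta_{-}\psi_H$ and $\Delta_{+}\psi_H$ are $0$, $\alpha(X-Y)$ and $\beta(Y-X)$. The average of $\calm_A^{2}$ is therefore
\begin{equation*}
-\frac T2\Big[(\alpha U-\beta V)^{2}+\alpha\beta(X+Y)^{2}-r\,\alpha\beta(X-Y)^{2}\Big]\,.
\end{equation*}
The phase of $\calm_H=\alpha U+\beta V$ depends on the lepton azimuths about the beam only through their sum. The terms $X^{2}$ and $Y^{2}$ then vanish on averaging over the difference, and the bracket becomes $\calm_H^{2}-2(1-r)\alpha\beta\,UV$. We obtain
\begin{equation*}
\frac{\cali}{\call\,T}=(1+r)\,n_0+2(1-r)\re\Big\langle\alpha\beta\,UV\,\frac{\calm_H^{*}}{\calm_H}\Big\rangle\,.
\end{equation*}
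The last term is at most $2(1+r)|\alpha\beta|$, so the right side is at most $(1+r)(|\alpha|+|\beta|)^{2}$. Every measurement thus obeys
\begin{equation}\label{eq:max}
\cali\le\call\,\sigma_L\,T\,(1+r)\,,
\end{equation}
with equality for $e^{-}_Le^{+}_R$ beams and ideal spin analyzers. Transverse polarization never compensates for the rate that it loses. The maximum is a fraction $(1+r)/(4+2r)=28\%$ of the quantum limit in \eq{eq:ceiling} for the same beams.

The distribution in \eq{eq:fg} also explains the frame dependence found in Ref.~\cite{Ma}. There the lepton angles $\theta_i,\phi_i$ are measured about the Higgs axis, with the beam at polar angle $\Theta$ and zero azimuth. Up to an overall sign of $g$,
\begin{equation*}
\begin{aligned}
c_i&=\sin\Theta\sin\theta_i\cos\phi_i+\cos\Theta\cos\theta_i\,,\\
\bm d\cdot\bm n_i&=|\bm d|\sin\theta_i\sin\phi_i\,,\qquad|\bm d|=|\bm k|\sin\Theta/2m_t\,.
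\end{aligned}
\end{equation*}
Up to sign conventions, the $CP$-odd asymmetries $\calc_{\phi_i}$, $\calc_{\phi_{\pm}}$ and $\calc_{\theta_i\phi_{i'}}$ are the mean signs of $\sin\phi_i$, $\sin(\phi_1\pm\phi_2)$ and $\cos\theta_i\sin\phi_{i'}$. Averaging over $\theta_i$ and $\bm k$ gives
\begin{equation*}
\begin{aligned}
\bar f&=1+\tfrac{\pi^{2}}{16}P(\cos\phi_1+\cos\phi_2)+\tfrac{\pi^{2}}{24}\cos\phi_1\cos\phi_2\,,\\
\bar g&=\av{|\bm d|}\big[\tfrac\pi4P(\sin\phi_1+\sin\phi_2)+\tfrac\pi6\sin(\phi_1+\phi_2)\big]\,.
\end{aligned}
\end{equation*}
The slopes in $\xi$ are then
\begin{equation}\label{eq:slopes}
\calc'_{\phi_i}=\tfrac12P\av{|\bm d|}\,,\qquad\calc'_{\phi_{+}}=\tfrac13\av{|\bm d|}\,,\qquad\calc'_{\phi_{-}}=0\,.
\end{equation}

A boost along $\bm k$ with velocity $w$, which may depend on $|\bm k|$, leaves $\phi_i$ unchanged and replaces $\sgn\cos\theta_i$ by $\sgn(\cos\theta_i-w)$. This sign has mean $-w$, and its product with $\cos\theta_i$ has mean $(1-w^{2})/2$. Therefore
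\begin{equation}\label{eq:copy}
\begin{aligned}
\calc'_{\theta_i\phi_{i'}}&=\tfrac12\Big\langle|\bm d|\big[-wP+\tfrac12(1-w^{2})\cos\Theta\big]\Big\rangle\\
&=-\tfrac12P\av{w|\bm d|}\,.
\end{aligned}
\end{equation}
It vanishes in $R_\psi$, where $w=0$, and not in $R_h$, as observed in Ref.~\cite{Ma}. However, \eq{eq:copy} is just $\calc'_{\phi_{i'}}$ diluted by $w$. The boost makes one sign of $\cos\theta_i$ more frequent, and the new asymmetry becomes a copy of an old one. In no such frame is it more sensitive than $\calc_{\phi_{i'}}$.

To be fair to the asymmetries, we combine them optimally. In $R_h$ we have $w=O(E^{1/2})$, so the two frames are equivalent at leading order. The $\calc_{\theta_i\phi_{i'}}$ decouple, being odd under the reflection $\theta_i\to\pi-\theta_i$, $\Theta\to\pi-\Theta$. So does $\calc_{\phi_{-}}$, which is odd under $1\leftrightarrow2$. The remaining three signs have unit variance. From $\bar f$, the two $\calc_{\phi_i}$ are uncorrelated, and each has covariance $P/4$ with $\calc_{\phi_{+}}$. On the five-sphere, $x=\bm d^{2}/3T$ has density $2(1-x)$, so that $\av{|\bm d|}^{2}=64T/75$. Inverting the covariance matrix and adding the single-lepton events gives
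\begin{equation}\label{eq:Iasym}
\cali_{\rm asym}=\frac{64}{75}NBT\bigg[\frac{P^{2}}{2}+B\,\frac{(1/3-P^{2}/4)^{2}}{1-P^{2}/8}\bigg]\,.
\end{equation}

\begin{table}[t]
\caption{Information on $\xi$ at $\sqrt s=500\gev$ and $4\,{\rm ab}^{-1}$, from Eqs.~(\ref{eq:Iasym}) and (\ref{eq:Iopt}). Only $h\to b\bar b$ and $\ell=e,\mu$ are used. The statistical error is $\delta\xi=\cali^{-1/2}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$(P_e,P_{\bar e})$&$\rho$&$|P|$&$G$&$K$&$\cali_{\rm asym}$&$\cali_{\rm opt}$\\
\hline
$(0,0)$&1.00&0.396&0.054&0.171&0.32&0.60\\
$(-0.8,+0.3)$&1.68&0.950&0.405&0.425&2.5&5.4\\
$(-0.8,+0.6)$&2.03&0.976&0.447&0.457&3.2&7.1\\
$(-1,+1)$&2.79&1&0.5&0.5&4.7&10.9
\end{tabular}
\end{ruledtabular}
\end{table}

For the numerical estimate we adopt the benchmark of Ref.~\cite{Ma}: $\sqrt s=500\gev$, an unpolarized cross section of $0.61\,{\rm fb}$, $\call=4\,{\rm ab}^{-1}$, ${\rm Br}(h\to b\bar b)=0.569$, $B=0.19$ and unit efficiency. Then $N=1388\rho$ and $T=0.0148$. The results are listed in Table~\ref{tab}. With the same beams, the optimal observables give $1.9$ to $2.3$ times the information of the best combination of asymmetries.

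Beam polarization adds a larger gain. It does little for the up-down asymmetry~\cite{Godbole} and was left out in Ref.~\cite{Ma}. Here it doubles the rate and raises $G$ by a factor of eight. A similar benefit is known for lepton probes of the top dipole moments~\cite{Poulose}. From the unpolarized asymmetries to the optimal observables at $(-0.8,+0.6)$, the total gain is a factor of $22$ in luminosity, and the error becomes $\delta\xi=0.37$. At $550\gev$, where $T=0.040$, the same polarizations and $8\,{\rm ab}^{-1}$ give $\delta\xi\approx0.13\,(1\,{\rm fb}/\sigma)^{1/2}$ for an unpolarized cross section $\sigma$. Conversely, \eq{eq:max} shows that no analysis of $4\,{\rm ab}^{-1}$ at $500\gev$ can reach a $\delta\xi$ below about $0.09$, even with all Higgs decays.

Finally, we compare with a complete analysis of the type of Ref.~\cite{HYZ}, which also uses the hadronic top decays. With analyzing powers $\kappa_i$, the vectors $\bm n_i$ in \eq{eq:fg} become $\kappa_i\bm n_i$. The factorization used in \eq{eq:two} shows that the first top quark contributes $\bm d_1^{2}\av{(1+Py)\,G(\kappa_1u)}$, where $y=\kappa_2c_2$ and $u=(P+y)/(1+Py)$. By the series in \eq{eq:Gint}, this is at most $\kappa_1^{2}\bm d_1^{2}\av{\Phi(y)}$, where
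\begin{equation*}
\Phi(y)=\frac14\int_{-1}^{1}\!\dd c\,\frac{(1-c^{2})(P+y)^{2}}{(1+Pc)+(P+c)\,y}\,.
\end{equation*}
The integrand is a linear function of $y$ plus a non-negative multiple of the inverse of its denominator. Hence the coefficients of $y^{2},y^{4},\dots$ in $\Phi$ are non-negative, and $\av{\Phi(\kappa_2c_2)}\le(1-\kappa_2^{2})G+\kappa_2^{2}K$. The two decays are independent. With $q=\av{\kappa^{2}}$ averaged over all decay modes, we find
\begin{equation}\label{eq:full}
\cali_{\rm full}\le2NqT(1+r)\big[(1-q)\,G(P)+q\,K(P)\big]\,.
\end{equation}

Without light-jet flavor information, the best hadronic analyzer has a root-mean-square $\kappa\simeq0.64$~\cite{Tweedie}. We grant the complete analysis $\kappa=1$ for all three lepton flavors, which make up a third of the decays, as well as perfect identification of $t$ and $\bar t$. Then $q\simeq0.61$, and \eq{eq:full} gives $\cali_{\rm full}\le4.0$ for unpolarized beams in our benchmark. All polarized values of $\cali_{\rm opt}$ in Table~\ref{tab} exceed this bound, although they use no jet from the top decays. Flavor tagging~\cite{Dong} would raise $q$. With the same beams a complete analysis is of course never worse than ours, and \eq{eq:full} limits its advantage.

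The bound in \eq{eq:ceiling} and the $CP$ parity of \eq{eq:opt} hold at any energy. The other results are the leading terms in $E/m_t$, which is $0.17$ at $500\gev$ and $0.46$ at $550\gev$. We have not calculated the next terms, so the numbers are estimates, especially at $550\gev$. QCD corrections enter only through the benchmark cross section. The spin-independent Coulomb interaction preserves the S-wave spin correlations~\cite{HMY}, but it changes the momentum spectra, and with them $T$ and the ratio in \eq{eq:fraction}. Backgrounds, beam radiation and detector effects are not included.

In summary, we have solved the problem of the optimal $CP$ measurement in $e^{-}e^{+}\to ht\bar t$ near threshold. The $CP$-odd coupling rotates both top spins about the Higgs momentum, apart from a small relative rotation. Two explicit observables extract all the information in the lepton and Higgs momenta, and no choice of reference frame improves on them. They keep $79\%$ of the information that the leptons would give with fully known top momenta. Longitudinally polarized $e^{-}_Le^{+}_R$ beams are optimal among all beam spin states, and \eq{eq:max} is the limit for any analysis. With realistic polarizations, these observables reduce the luminosity needed by the earlier reconstruction-free proposal by a factor of about twenty.

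\end{document}
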